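# A short proof that the $\sqrt{8/3}$-Liouville quantum gravity sphere is the Brownian map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller and Sheffield used quantum Loewner evolution (QLE) to define a metric on a countable dense subset of the $\sqrt{8/3}$-Liouville quantum gravity sphere. In a second paper they proved that this metric has a bi-Hölder extension to the whole sphere, and that the resulting metric measure space is the Brownian map. We give a shorter derivation of these theorems from the first paper. Continuity follows from compactness, and both Hölder bounds follow from one estimate on the moduli of metric annuli. To identify the law, we show that the relative boundary lengths between geodesics are martingales driven only by the regions that a growing ball swallows. No geodesic is approximated, and the axiomatic characterization of the Brownian map is not used.

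## 1 Introduction

### 1.1 Overview

The $\sqrt{8/3}$-Liouville quantum gravity (LQG) sphere is a random conformal sphere with an area measure. The Brownian map is a random metric sphere with an area measure. Miller and Sheffield identified the two in three steps.

1. In [MS20] they used QLE to define distances between countably many typical points of the LQG sphere.
2. In [MS21b] they extended these distances to the whole sphere and proved that the result is the Brownian map.
3. In [MS21c] they showed that the metric determines the conformal structure.

This article gives a new proof of the second step.

The original proof has two long parts. The first derives Hölder continuity from a chain of Gaussian free field (GFF) estimates on the Euclidean size and shape of QLE hulls. The second builds three successive approximations to geodesics and controls them by moment bounds for distances along $\mathrm{SLE}_6$. It then recognizes the Lévy net and applies the axiomatic characterization of [MS21a].

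To our knowledge that is the only proof so far. The LQG metric has since been constructed for every $\gamma\in(0,2)$ by other means [DDDF20, GM21], but its identification with the Brownian map goes through [MS21b]. Recent work on QLE [AM26] treats other parameters.

We start from the same place as [MS21b], namely the properties of QLE from [MS20]. These are listed in Section 2 together with the standard facts we need about quantum surfaces and the Brownian snake. We use no result of [MS21b] and none that depends on it.

### 1.2 Main results

Let $\mathcal S=(\mathbf S^2,h)$ be a unit area $\sqrt{8/3}$-LQG sphere with area measure $\mu$. Let $x_0,x_1,\dots$ be i.i.d. samples from $\mu$, and let $d_{\mathcal Q}$ be the $\mathrm{QLE}(8/3,0)$ metric on these points. Write $|z-w|$ for Euclidean distance.

**Theorem 1.1.** *Almost surely, $d_{\mathcal Q}$ has a unique continuous extension $d$ to $\mathbf S^2\times\mathbf S^2$. It is a geodesic metric determined by $\mathcal S$. There are deterministic $\alpha,\beta>0$ and a random $C<\infty$ such that*
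$$C^{-1}|z-w|^{\alpha}\le d(z,w)\le C|z-w|^{\beta}\qquad\text{for all }z,w\in\mathbf S^2 .$$
*In particular, $(\mathbf S^2,d)$ is the completion of $d_{\mathcal Q}$, and all its geodesics are Hölder curves in the Euclidean sphere.*

**Theorem 1.2.** *The metric measure space $(\mathbf S^2,d,\mu)$ has the law of the unit area Brownian map.*

Theorem 1.2 is the main theorem of [MS21b], where it is Theorem 1.4. Theorem 1.1 combines Theorems 1.1–1.3 of that paper. The unit of QLE time is a deterministic normalization, which we fix in Section 2.4.

### 1.3 Outline

Section 2 collects the results we quote. Section 3 proves Theorem 1.1. Section 4 describes how the boundary lengths between geodesics evolve. Section 5 deduces Theorem 1.2.

### 1.4 Strategy

#### 1.4.1 Strategy for continuity

It is shown in [MS20] that two QLE hulls are disjoint when their radii add up to less than the distance between their centers. Once $d_{\mathcal Q}$ is known to be totally bounded, this already gives continuity.

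For the Hölder bounds, the Markov property of QLE shows that a fixed fraction of the metric annuli around a typical point have conformal modulus bounded below. Adding moduli over scales is a device from random conformal welding [AJKS11]. A related multiscale argument appears in [MQ20].

#### 1.4.2 Strategy for identifying the law

As in [MS21a, MS21b], we follow the boundary lengths between geodesics while a ball shrinks. We work with the true geodesics throughout.

A filled ball is glued to its complement with a uniform twist, so the relative lengths are martingales. The task is to exclude any noise other than the jumps caused by swallowed regions. Two arcs that do not touch depend on separated parts of a GFF, so their covariation vanishes. What remains is a possible diffusion of length across each geodesic. If it occurred, the geodesics from a circle would merge so quickly that the circle could not be connected.

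The relative lengths therefore evolve like the flows of bridges of Bertoin and Le Gall [BLG03], and their law is determined. This gives a coupling in which $d$ is at most the Brownian metric. Equality follows from Le Gall's re-rooting argument [LG13, Section 8].

## 2 Preliminaries

### 2.1 Quantum spheres and disks

Throughout, $\gamma=\sqrt{8/3}$. See [DMS21, MS19] for the definitions of quantum surfaces.

We mostly work under the infinite measure $\mathsf M$ obtained by rescaling the unit area sphere, with its sample $(x_n)$, to an area $A$ with law proportional to $A^{-3/2}dA$. Adding a constant to the field multiplies quantum length, quantum natural time and area by $c^2$, $c^3$ and $c^4$ for some $c>0$. This operation changes $\mathsf M$ only by a constant factor. Hence a scale invariant statement holds $\mathsf M$-almost everywhere exactly when it holds a.s. at unit area. We write "a.s." for both.

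We use three standard facts.

**(S1)** Quantum area, length and natural time are local functions of the field and the curve in question. They are preserved by isomorphisms of quantum surfaces [DMS21, SW16].

**(S2)** A *pointed disk* is a quantum disk weighted by its area and marked at a point sampled from its area. Suppose its boundary length has a density, and embed it in $(\mathbf D,0)$ with a uniform rotation. Then its field is absolutely continuous with respect to a free boundary GFF plus $-\gamma\log|\cdot|$ plus an independent Lebesgue-distributed constant [ARS25, Section 3]. Its boundary measure has full support and no atoms.

**(S3)** Almost surely there is $C$ such that every Borel set of Euclidean diameter $\epsilon$ has area at most $C\epsilon^{1/20}$.

To see (S3), recall that for the GFF a square $Q$ of side $\epsilon$ satisfies $\mathbf E[\mu(Q)^{5/4}]=O(\epsilon^{25/12})$ [RV10]. Apply a union bound over dyadic squares. The bound transfers to the sphere by local absolute continuity away from the two marked points, and these points can be resampled.

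### 2.2 $\mathrm{QLE}(8/3,0)$

We recall the construction of [MS20, Section 6]. Run an $\mathrm{SLE}_6$ from $x_i$ towards $x_j$. After every $\delta$ units of quantum natural time, restart it from a point sampled from quantum length on the boundary of the unexplored domain. Along a subsequence $\delta\to0$, the surface and the unexplored domains at rational times converge jointly in law, the domains in the Carathéodory sense.

The limit is reparameterized by $r=\int dt/L$, where $L$ is the boundary length. The distance $d_{\mathcal Q}(x_i,x_j)$ is the value of $r$ at which $x_j$ is reached. Distances therefore scale by the factor $c$ above. From now on we write $d$ for $d_{\mathcal Q}$.

For $0<r<d(x_i,x_j)$, let $\Gamma^{ij}_r$ be the hull and $U^{ij}_r$ its complement. We omit the superscript $i$ when $i=0$, and omit both when $(i,j)=(0,1)$. Put $D=d(x_0,x_1)$. Let $\nu^j_r$ be quantum length on $\partial U^j_r$, with total mass $L^j(r)$.

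Cutting along $\partial U_r$ produces an *inner piece* $\Gamma_r$ and an *outer piece* $U_r$. Each is regarded as a quantum surface carrying its marked point, its part of the growth process, and the boundary measure $\nu_r$.

The following properties are from [MS20].

**(Q1) Metric** (Theorem 1.1). The value $d(x_i,x_j)$ is determined by $(\mathcal S,x_i,x_j)$. On the sample, $d$ is a metric with strict triangle inequality.

**(Q2) Hulls** (Sections 1.3 and 6). The sets $\Gamma^{ij}_r$ are increasing nondegenerate continua containing $x_i$, and $U^{ij}_r$ is a simply connected domain containing $x_j$. Growth processes from $x_i$ agree until they separate their targets. That is, if $x_k\in U^{ij}_r$, then $d(x_i,x_k)>r$ and $U^{ik}_r=U^{ij}_r$.

**(Q3) Meeting** (Section 1.2 and Lemma 7.6). The intersection $\Gamma^{ij}_r\cap\Gamma^{ji}_s$ is empty if $r+s<d(x_i,x_j)$. For almost every $r$, it is a single point if $r+s=d(x_i,x_j)$.

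**(Q4) Markov property** (Sections 4 and 6). Fix $r$, condition on $D>r$, and mark both pieces with a point $p$ sampled from $\nu_r$. Given $L(r)=\ell$, the two marked pieces are independent. The outer piece is a pointed disk of boundary length $\ell$. Its law, growth process included, does not depend on $r$ and is obtained from the case $\ell=1$ by scaling. In the approximations, this is the Markov property of $\mathrm{SLE}_6$ on the sphere [MS19], with $p$ the restarted tip.

**(Q5) Lengths** (Sections 1.3 and 6). The process $L$ is the time reversal of an excursion of the $3/2$-stable continuous state branching process $Z$. Its jumps are the boundary lengths of the swallowed regions, which are conditionally independent quantum disks.

We choose the unit of length so that
$$\mathbf E_\ell[e^{-\lambda Z_t}]=\exp\big(-\ell(\lambda^{-1/2}+t)^{-2}\big).$$
Then $\mathsf M[D>r]$ is a constant times $r^{-2}$. The occupation measure of the excursion is a constant times $\ell^{-3/2}d\ell$.

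### 2.3 Geodesics and boundary lengths

For $j,k\ge1$, write $j\sim_r k$ if $r<d(x_0,x_j)$ and $x_k\in U^j_r$. We call the equivalence classes of $\sim_r$ the *classes at radius $r$*. The *cactus* $\mathcal C$ consists of the total area, the relations $\sim_r$, and the processes $L^j$. It determines the heights $d(x_0,x_j)$.

The rest of this subsection applies to the Brownian map and, after Section 3, to LQG. In both cases we have an oriented geodesic sphere with the following properties:

- $U^j_r$ is the component of $\{d(x_0,\cdot)>r\}$ containing $x_j$.
- There is a unique geodesic $\eta_j$ from $x_0$ to $x_j$, which we parameterize by distance from $x_0$.

The boundary $C^j_r=\partial U^j_r$ is then a Jordan curve [MS21a, Proposition 2.1]. The points $\eta_k(r)$ with $k\sim_r j$ are dense in it, because $x_k$ can be taken close to any point of $C^j_r$.

Two of these geodesics agree below any radius at which they meet. So finitely many of them form a plane tree, whose contour gives a cyclic order on their indices.

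For $j\sim_r k$, let $X^{jk}(r)$ be the length of the counterclockwise arc of $C^j_r$ from $\eta_j(r)$ to $\eta_k(r)$. If the geodesics have merged, this arc is a point or the whole circle, according to the side from which $\eta_k$ joined $\eta_j$. Put
$$R^{jk}(r)=X^{jk}(r)/L^j(r).$$

Let $\mathcal H_r$ be generated by $\mathcal C$ and all the variables $X^{ab}(s)$ with $s\ge r$. Let $\mathcal G^j_r$ be generated by $\mathcal H_r$ and the entire processes $X^{ab}$ with $x_a,x_b\notin U^j_r$. The first property we want is:

**(M)** If $j\sim_r k$ and $s<r$, then $\mathbf E[R^{jk}(s)\mid\mathcal G^j_r]=R^{jk}(r)$.

Thus, given $\mathcal C$, each $R^{jk}$ is a bounded martingale *as the radius decreases*. All martingales below run in this direction.

Before conditioning on $\mathcal C$, these processes have no fixed discontinuities. Indeed, the set of such radii is countable and scale invariant, hence empty. We regularize them along dyadic radii and write
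$$\Delta X(s)=X(s-)-X(s+),\qquad \mathcal H_{s+}=\bigvee_{r>s}\mathcal H_r .$$
The second property is:

**(J)** Given $\mathcal C$, the martingales $R^{jk}$ have no continuous part. Moreover, a.s. the following holds for every $s$ and every finite family in a class at radius $s$. The lengths of the consecutive arcs of the family do not jump at $s$ unless their total does. In that case one arc receives the whole jump and the others do not jump.

### 2.4 The Brownian map

Let $e$ be a Brownian excursion and $W$ the Brownian labels on the tree it codes. For cyclic intervals $[s,t]$, set
$$d^\circ(s,t)=W_s+W_t-2\max\Big(\min_{[s,t]}W,\ \min_{[t,s]}W\Big).$$
The Brownian metric $d^*$ is the largest pseudometric that is at most $d^\circ$ and vanishes on the pairs identified in the tree. The Brownian map is the quotient space, with projection $\mathbf p$ and the image of Lebesgue measure.

Let $x_0$ be the point of minimal label, and let $x_j=\mathbf p(t_j)$ for i.i.d. uniform times $t_j$. We use the following facts [LGP08, LG10, LG22].

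- The space is a geodesic sphere, and $d^*(x_0,\mathbf p(t))=W_t-\min W$.
- Given the metric measure space, $x_0,x_1,\dots$ are i.i.d. uniform points.
- The geodesic $\eta_j$ is unique and follows the running minimum of $W$ after $t_j$. In particular, $d^\circ(t_j,t_k)$ is the length of a path that descends $\eta_j$ to a point of $\eta_k$ and then climbs $\eta_k$.

Up to a constant, the boundary measure $\nu^j_r$ is the limit of $\epsilon^{-2}$ times area on $U^j_r\cap\{d^*(x_0,\cdot)<r+\epsilon\}$. It is the image of the exit local time of the snake rooted at $x_j$. It has full support and no atoms. See [LG19, Proposition 34] and [LG22, Section 2].

The last result we quote is the branching statement of [MS20, Sections 1.3–1.4]. Its Brownian side is in [MS21a, Section 4] and [LGR20].

**(C)** With suitable deterministic units of length and distance, the cactus has the same law under $\mathsf M$ as for the Brownian map under the Itô measure.

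The reason is that the two models obey the same recursion. Both satisfy (Q5). In both, the swallowed disks carry all the area, and the area of a disk has the same inverse gamma law [AG21, BM17]. A swallowed disk that contains a new target is explored as a pointed disk. One can therefore add the targets one at a time.

We fix these units. We will use three features of the common law.

- Each $L^j$ is locally bounded away from $0$ and has locally finite $p$-variation for $p>3/2$.
- At most one class splits at any radius.
- Each jump of $L^j$, at a radius $s$, is a split into two classes $A$ and $B$ with
$$L^j(s-)=L^A(s+)+L^B(s+).\tag{2.1}$$

**Lemma 2.1.** *The Brownian map satisfies* (M) *and* (J).

*Proof.* Root the snake at $x_j$ and fix a label $-t<0$. It corresponds to the radius $r=d^*(x_0,x_j)-t$. The length $X^{kl}(r)$ is the exit local time at level $-t$ accumulated between $t_k$ and $t_l$.

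By the special Markov property [LG22, Section 2.3], given the snake truncated at $-t$, the excursions beyond that level form a Poisson process indexed by exit local time. As $t$ increases, the lengths of consecutive arcs therefore evolve as independent copies of $Z$. These have no common jumps and have finite $p$-variation for some $p<2$. This gives (J).

A uniform cyclic shift of the Poisson process preserves its law. It also preserves $r$ and all the variables generating $\mathcal G^j_r$. The average of $R^{jk}(s)$ over the shift is $R^{jk}(r)$. Integrating over $t$ gives (M) for almost every $r$, and scaling gives it for all $r$.

Requiring given sample points to lie in $U^j_r$ reweights the snake by a function of the areas. This affects neither argument. ∎

### 2.5 Conformal estimates

For disjoint continua $E,F\subset\mathbf S^2$, let $\operatorname{mod}(E,F)>0$ be their extremal distance. It is superadditive over nested annuli. Teichmüller's theorem [Ahl73, Chapter 4] gives a universal $c>0$ such that, in the Euclidean metric,
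$$\operatorname{dist}(E,F)\ge c\,e^{c\operatorname{mod}(E,F)}\min(\operatorname{diam}E,\operatorname{diam}F)\quad\text{if }\operatorname{mod}(E,F)\ge1.\tag{2.2}$$

We also use the Beurling estimate and Wolff's lemma [Pom92]. By the latter, in a Jordan domain of $\mathbf S^2$, an arc of harmonic measure $\epsilon$ is separated from the base point by a crosscut of Euclidean length $O(|\log\epsilon|^{-1/2})$.

## 3 Hölder continuity

### 3.1 The continuous extension

**Proposition 3.1.** *Almost surely, $d$ extends uniquely to a continuous pseudometric on $\mathbf S^2$. The extension is determined by $\mathcal S$, and its metric quotient is geodesic. For all $i\neq j$ and $0<r<d(x_i,x_j)$,*
$$d(x_i,\cdot)\ge r\ \text{ on }U^{ij}_r,\qquad d(x_i,\cdot)=r\ \text{ on }\partial U^{ij}_r.\tag{3.1}$$
*In particular, $\overline{U^{ij}_{r'}}\subset U^{ij}_r$ for $r<r'$.*

We first need a volume bound. By (Q1), $d$ is a function defined $\mu\otimes\mu$-almost everywhere. Put $v(z,r)=\mu\{w:d(z,w)<r\}$.

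**Lemma 3.2.** *Almost surely there is $c>0$ such that $v(x_j,r)\ge cr^5$ for all $j$ and all $r\le1$. Consequently the sample is totally bounded for $d$.*

*Proof.* Take unit area. The variable $v(x_0,r)$ is a function of the cactus. By (C), it has the law of $\operatorname{Leb}\{t:W_t<\min W+r\}$. This is at least $\min(1,(r/H)^{9/2})$, where the $2/9$-Hölder norm $H$ of $W$ has moments of all orders.

Hence the set $B_r=\{z:v(z,r)<(2r)^5\}$ satisfies
$$\mathbf E[\mu(B_r)]=\mathbf P[x_j\in B_r]=O(r^6).$$
Let $r$ range over powers of $1/2$. Borel–Cantelli gives two conclusions. First, $\mu(B_r)<r^5$ for all $r$ below some random $r_0$. Second, each $x_j$ belongs to only finitely many of the sets $B_r$.

Suppose that $r<r_0$ and $v(x_j,2r)<(2r)^5$. By the triangle inequality, almost every point within distance $r$ of $x_j$ lies in $B_r$. So $v(x_j,r)<r^5$. Iterating, we find that $x_j\in B_{r'}$ for every smaller scale $r'$, a contradiction. ∎

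*Proof of Proposition 3.1.* Suppose that $d$ is not uniformly continuous on the sample. Then there are $\epsilon>0$ and two sequences of sample points, with the same Euclidean limit $z$, whose corresponding terms are at distance at least $5\epsilon$.

By total boundedness, we may assume that the first sequence stays at distance less than $\epsilon$ from some $x_i$, and the second from some $x_j$. Then $d(x_i,x_j)>3\epsilon$. By (Q2), the two sequences lie in the closed sets $\Gamma^{ij}_\epsilon$ and $\Gamma^{ji}_\epsilon$. Both sets therefore contain $z$, contrary to (Q3).

The sample is dense, so $d$ has a unique continuous extension. It is the continuous version of an almost everywhere defined function determined by $\mathcal S$. So it too is determined by $\mathcal S$.

The inequality in (3.1) follows from (Q2) and density. For the equality, suppose that $z\in\partial U^{ij}_r$ and $d(x_i,z)>r+2s$ with $s>0$. Choose $x_k\in U^{ij}_r$ with $d(x_k,z)<s$. Then $z\in\Gamma^{ik}_r\cap\Gamma^{ki}_s$, while $d(x_i,x_k)>r+s$. This again contradicts (Q3).

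Finally, when the two continua in (Q3) meet in a single point, that point lies on both boundaries. By (3.1), it is at distance $r$ from $x_i$ and $d(x_i,x_j)-r$ from $x_j$. Thus a dense set of pairs has approximate midpoints. A compact metric space with this property is geodesic. ∎

### 3.2 Moduli of metric annuli

Put $r_n=4^{-n}$.

**Proposition 3.3.** *There is $c>0$ such that*
$$\mathsf M\big[D>r_n,\ \operatorname{mod}(\Gamma_{r_{2n}},\overline{U_{r_n}})<cn\big]=O(4^{-23n}).$$

We first show that the boundary length is rarely large at many scales.

**Lemma 3.4.** *There is $C$ such that, whenever $s_1,\dots,s_m>0$ satisfy $s_{i+1}\le s_i/4$,*
$$\mathsf M\Big[\exp\Big(\sum_{i=1}^m\frac{L(s_i)}{8s_i^2}\Big);\ D>s_1\Big]\le C\,3^m s_1^{-2}.$$

*Proof.* Let $f_\rho(\ell)=\ell\rho^{-3}e^{-\ell/\rho^2}$. This is half the density at $\rho$ of the extinction time of $Z$ started from $\ell$. The Markov property of $Z$ gives $\mathbf E_\ell[f_\rho(Z_t)]=f_{\rho+t}(\ell)$. Together with (Q5), it also gives
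$$\mathsf M\big[F\big((L(s_i))_{i\le m}\big);D>s_1\big]=C\int_0^\infty\ell^{-3/2}\,\mathbf E_\ell\big[F\big((Z_{s_1-s_i})_{i\le m}\big)f_{s_m}(Z_{s_1-s_m})\big]\,d\ell.\tag{3.2}$$

Suppose that $\rho\in[s_i,2s_i]$. Define $\rho'$ by $\rho'^{-2}=\rho^{-2}-(8s_i^2)^{-1}$. Then $\rho\le\rho'\le\sqrt2\rho$, and
$$e^{\ell/(8s_i^2)}f_\rho(\ell)\le3f_{\rho'}(\ell).$$
For $i>1$ we also have $\rho'+s_{i-1}-s_i\in[s_{i-1},2s_{i-1}]$.

We can therefore integrate out the variables in (3.2) one at a time, starting from $i=m$ and $\rho=s_m$. We are left with at most
$$C3^m\int_0^\infty\ell^{-3/2}f_\rho(\ell)\,d\ell=C3^m\sqrt\pi\,\rho^{-2}$$
for some $\rho\ge s_1$. ∎

*Proof of Proposition 3.3.* For $n<k\le2n$, let $m_k=\operatorname{mod}(\Gamma_{r_k},\overline{U_{2r_k}})$, with $m_k=\infty$ if $D\le2r_k$. Call the scale $k$ *long* if $L(r_k)>Kr_k^2$. Call it *thin* if it is not long and $m_k<\epsilon$.

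By Lemma 3.4 and a union bound, the event that $D>r_n$ and at least $n/3$ scales are long has measure $O(6^nr_{2n}^{-2}e^{-Kn/24})$. Fix $K$ so that this is $O(4^{-23n})$.

Let $q$ be the probability that the annulus explored in distance $K^{-1/2}$ from the boundary of a unit length pointed disk has modulus less than $\epsilon$. That modulus is positive by Proposition 3.1, so $q\to0$ as $\epsilon\to0$.

By (Q4), scaling and monotonicity, the conditional probability that $k$ is thin, given the inner piece at radius $r_k$, is at most $q$. That piece determines which smaller scales are thin. So the event that at least $n/3$ scales are thin has measure $O(2^nr_{2n}^{-2}q^{n/3})$. This is $O(4^{-23n})$ if $\epsilon$ is small.

Outside these two events, at least $n/3$ of the $m_k$ are at least $\epsilon$. Superadditivity completes the proof. ∎

### 3.3 Proof of Theorem 1.1

Let $N=4^{11n}$. By Lemma 3.2, Proposition 3.3, exchangeability and Borel–Cantelli, a.s. the following hold for all large $n$.

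1. Every point is at distance less than $r_{2n}/2$ from one of $x_2,\dots,x_N$.
2. If $i,j\le N$ and $d(x_i,x_j)>r_n$, then $\operatorname{mod}(\Gamma^{ij}_{r_{2n}},\overline{U^{ij}_{r_n}})\ge cn$.

*Lower bound.* Suppose that $d(z,w)<r_{2n}/2$. Choose $x_i$ for $z$ as in (1), and choose $j\in\{0,1\}$ with $d(z,x_j)\ge D/2$.

By (3.1), both $z$ and $w$ lie in $\Gamma^{ij}_{r_{2n}}$. For large $n$, the domain $U^{ij}_{r_n}$ contains a Euclidean disk about $x_j$ that does not depend on $n$ or $z$. So (2) and (2.2) give $|z-w|\le Ce^{-c'n}$, where $c'>0$ is deterministic.

Since $r_{2n}=16^{-n}$, this is the lower bound. In particular, $d$ is a metric and induces the Euclidean topology. It is geodesic by Proposition 3.1.

*Upper bound.* Suppose that $d(z,w)\ge2r_n$. Choose $x_i$ for $z$ and $x_j$ for $w$ as in (1).

The $d$-ball of radius $r_{2n}/2$ about $z$ lies in $\Gamma^{ij}_{r_{2n}}$. The corresponding ball about $w$ is connected, contains $x_j$, and misses $\partial U^{ij}_{r_n}$. Hence it lies in $U^{ij}_{r_n}$.

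By Lemma 3.2 and (S3), each ball has Euclidean diameter at least a random constant times $r_{2n}^{100}$. So (2) and (2.2) give $|z-w|\ge C^{-1}r_n^{200}$. This is the upper bound. ∎

### 3.4 Hulls, geodesics and locality

**Lemma 3.5.** *Almost surely, $U^{ij}_r$ is the component of $\{d(x_i,\cdot)>r\}$ containing $x_j$, and the geodesic from $x_i$ to $x_j$ is unique.*

*Proof.* In a geodesic space, $d(x_i,\cdot)$ has no positive local minimum. So the inequality in (3.1) is strict, which gives the first claim. For almost every $r$, every geodesic passes through the single point in (Q3). This gives the second. ∎

The notation of Section 2.3 now applies to LQG. We also need to know that path lengths are local.

**Lemma 3.6.** *Couple two spheres whose laws are absolutely continuous with respect to $\mathsf M$. Let $\phi\colon V\to V'$ be a possibly random isomorphism of quantum surfaces between open subsets of them. Then a.s. $\phi$ preserves the length of every path in $V$.*

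*Proof.* By Lemma 3.5, the QLE hulls are functions of the marked surface. Their approximations therefore converge in probability. Here we use the general fact that $(Y,Y_n)\to(Y,f(Y))$ in law implies $Y_n\to f(Y)$ in probability, as in [SS13]. This convergence persists under an absolutely continuous change in the law of the marked surface.

Sample $x$ from area on $V$, and sample a target in each sphere. Let $O$ be a disk about $x$, with closure in $V$, such that $\overline O$ and $\phi(\overline O)$ miss the targets.

By (S1) and the locality of $\mathrm{SLE}_6$, the approximations started from $x$ and $\phi(x)$ can be coupled to correspond under $\phi$ until they leave $O$. The limiting hulls then correspond while they lie in $O$. So do their boundary lengths, and hence their radii. Thus, for small $\epsilon$, the map $\phi$ takes the filled ball of radius $\epsilon$ about $x$ to the one about $\phi(x)$. This holds for a dense set of $x$, with $\epsilon$ uniform on compact subsets of $V$.

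Now take a path of length $\ell$ from $z$ to $w$ in $V$. Walk along it in steps. At each step, choose such an $x$ within $\epsilon^2$ of the current point in both metrics, and continue until the path leaves the filled $\epsilon$-ball about $x$.

A complete step uses length at least $\epsilon-\epsilon^2$ and moves the image by at most $\epsilon+\epsilon^2$. The last, incomplete step moves the image by $o(1)$. Letting $\epsilon\to0$ shows that $\phi(z)$ and $\phi(w)$ are at distance at most $\ell$. Apply this to subpaths and to $\phi^{-1}$. ∎

Apply the lemma to two copies of the sphere that are conditionally independent given an open subsurface. It follows that the subsurface determines the lengths of the paths in it. We refer to this fact, together with (S1), as *locality*.

## 4 Boundary lengths between geodesics

The purpose of this section is to prove the following.

**Proposition 4.1.** *The LQG sphere satisfies* (M) *and* (J).

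By exchangeability, it is enough to consider the class of $x_1$. Diameters in this section refer to $d$.

### 4.1 The uniform twist

Fix $r$ and mark the two pieces with $p$ as in (Q4). Let $\mathcal T_r$ be generated by the outer piece with its mark and the inner piece without its mark, each with the sample points it contains. This σ-algebra forgets only the rotation with which the pieces are glued.

**Lemma 4.2.** *If $j\sim_r1$, then given $\mathcal T_r$, the point $\eta_j(r)$ is uniform for $\nu_r$ on the boundary of the inner piece. Moreover,* (M) *holds.*

*Proof.* Given the inner piece, $p$ is uniform on its boundary. By (Q4), this remains true when we also condition on the marked outer piece. The sample points can be drawn from the two pieces without knowing the gluing. So $p$ is uniform given $\mathcal T_r$.

The part of $\eta_j$ in $U_r$ is the shortest path from $x_j$ to $\partial U_r$. By locality, the boundary length from $p$ to $\eta_j(r)$ is $\mathcal T_r$-measurable. This proves the first claim. It also shows that $\nu_r$-almost every point has a unique geodesic to $x_0$.

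Geodesics from points of $\Gamma_r$ to $x_0$ stay in $\Gamma_r$. In $U_r$, the distance to $x_0$ is $r$ plus the distance to the boundary. Locality therefore gives $\mathcal G^1_r\subset\mathcal T_r$.

Fix $s<r$. For $0\le a\le L(r)$, consider the $\nu_s$-length between the geodesics from $q$ and $q+a$, where $C_r$ is parameterized by length. Let $g(a)$ be its average over a uniform $q\in C_r$. The function $g$ is additive and nondecreasing, and $g(L(r))=L(s)$. So $g(a)=aL(s)/L(r)$. Taking $a=X^{jk}(r)$ gives (M). ∎

### 4.2 Small arcs are short

**Lemma 4.3.** *Almost surely, for each $u\in(0,1)$ there is $\epsilon>0$ with the following property. For all dyadic $r\in[u,D-u]$, every arc of $C_r$ of diameter at most $\epsilon$ has length less than $uL(r)$.*

*Proof.* An arc of $C_r$ has an inner harmonic measure, seen from $x_0$, and an outer harmonic measure, seen from $x_1$. By Theorem 1.1 and the Beurling estimate, both are small if the diameter is small, uniformly in $r\in[u,D-u]$.

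Conversely, suppose that the inner harmonic measure is small. By Wolff's lemma and Theorem 1.1, a crosscut of $\Gamma_r$ of small diameter $\delta$ separates the arc from $x_0$. On this crosscut, $d(x_0,\cdot)\ge r-\delta$. A geodesic from the arc to $x_0$ therefore reaches it within distance $\delta$. So the arc has diameter at most $3\delta$.

Let $\omega(\epsilon)$ be the largest outer harmonic measure of an arc with inner harmonic measure at most $\epsilon$, over all $r\in[u,D-u]$. We have shown that $\omega(\epsilon)\to0$ as $\epsilon\to0$.

Let $\sigma$ be the first radius in $2^{-m}\mathbf Z\cap[u,D)$ at which some arc of relative length $u$ has inner harmonic measure at most $\epsilon$. The event $\{\sigma=r\}$ is determined by the inner piece at radius $r$.

Let $q(\theta)$ be the probability that a pointed disk has an arc of relative length $u$ and harmonic measure at most $\theta$. By (S2), $q(\theta)\to0$ as $\theta\to0$. Applying (Q4) at each possible value of $\sigma$ gives
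$$\mathsf M[\sigma\le D-u]\le q(\theta)\,\mathsf M[D>u]+\mathsf M[D\ge2u,\ \omega(\epsilon)>\theta].$$
Let $m\to\infty$, then $\epsilon\to0$, and then $\theta\to0$. We find that arcs of relative length $u$ have inner harmonic measure bounded below. Their diameters are therefore bounded below as well. ∎

### 4.3 Separated arcs

Let $M^{jk}$ be the continuous martingale part of $R^{jk}$ given $\mathcal C$.

**Lemma 4.4.** *Almost surely, the following holds. Suppose that $j,k,l,m$ lie in one class at radius $s$, and that $\eta_j(s),\eta_k(s),\eta_l(s),\eta_m(s)$ are distinct and in counterclockwise order. Then, near $s$, the processes $X^{jk}$ and $X^{lm}$ have no common jump, and $d\langle M^{jk},M^{lm}\rangle=0$.*

*Proof.* We may assume that the class contains $1$ and that the four indices differ from $1$. Fix dyadic $r<r'$. Let $E$ be the event that the four sample points lie in $U_{r'}$ and that their geodesics meet $C_r$ in distinct points, in counterclockwise order. It suffices to prove the conclusions on $E$ for radii in $(r,r')$.

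*Step 1: on $E$, the law of $(X^{jk},X^{lm})$ on $(r,r')$ is absolutely continuous with respect to a product measure.*

Embed $U_r$ in $\mathbf D$ as in (S2), and call the field $h$. The length $L(r)$ has a density by (3.2).

The four geodesics cut the annulus between $C_r$ and $C_{r'}$ into four closed quadrilaterals. Let $F_1$ be the one between $\eta_j$ and $\eta_k$, together with the parts of these two geodesics in $U_r$. Define $F_2$ in the same way from $\eta_l$ and $\eta_m$. These are disjoint compact subsets of $\overline{\mathbf D}$.

From fixed countable families we can choose:

- neighborhoods $V_1\supset F_1$ and $V_2\supset F_2$ in $\overline{\mathbf D}$, at positive distance from each other;
- a polygonal path $\pi_1\subset U_{r'}$ crossing from $\eta_j$ to $\eta_k$, so close to the first quadrilateral that the region $Q_1$ between $\pi_1$, the two geodesics and $\partial\mathbf D$ lies in $V_1$;
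- a similar path $\pi_2$ for the second quadrilateral.

On the event that a given choice works, $X^{jk}$ is a function of $(h|_{V_1},x_j,x_k)$. Indeed, by locality these data determine the distance to $\partial\mathbf D$ within $V_1$, and they determine the two geodesics. On the quadrilateral, this distance equals $d(x_0,\cdot)-r$, since a geodesic that reaches one of its sides can follow that side. On the rest of $Q_1$ it exceeds $r'-r$.

For $s\in(r,r')$, the data therefore determine $Q_1\cap\{d(x_0,\cdot)>s\}$. The component of this set next to $\pi_1$ is $Q_1\cap U_s$. Its boundary in $Q_1$ is the arc whose quantum length is $X^{jk}(s)$. In the same way, $X^{lm}$ is a function of $(h|_{V_2},x_l,x_m)$.

For the reference field in (S2), the pair $(h|_{V_1},h|_{V_2})$ is absolutely continuous with respect to a product measure. To see this, condition on the field outside a slightly larger neighborhood of $V_1$. By the Markov property of the GFF, $h|_{V_1}$ is then a Cameron–Martin shift of a field with a fixed law.

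Given $h$, the four points have a density with respect to $(\mu|_{V_1})^{\otimes2}\otimes(\mu|_{V_2})^{\otimes2}$. Each factor depends only on the corresponding restriction of $h$. Summing over the countably many choices completes Step 1.

*Step 2: comparison with independent copies.*

A measure that is absolutely continuous with respect to some product is also absolutely continuous with respect to the product of its marginals. So consider $X^{jk}$ and $X^{lm}$ taken from two independent spheres. They have no common jump, because neither has a fixed discontinuity. By Step 1, the same holds on $E$ for a single sphere.

Given the cactus, $X=LR$, where $L$ is deterministic and has finite $p$-variation for some $p<2$. On any dyadic subinterval, the sums of products of increments of $X^{jk}$ and $X^{lm}$ over dyadic partitions therefore converge in probability to
$$\int L^2\,d\langle M^{jk},M^{lm}\rangle+\sum_s\Delta X^{jk}(s)\,\Delta X^{lm}(s).\tag{4.1}$$

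For two independent spheres, the corresponding limit is $0$, since independent martingales have orthogonal continuous parts. Convergence in probability survives an absolutely continuous change of measure. So (4.1) vanishes on $E$. Its second term is zero, and hence so is its first. ∎

### 4.4 The jumps

**Lemma 4.5.** *The assertion about jumps in* (J) *holds.*

*Proof.* We first show that $\Delta X(s)\ge0$ for every arc and every $s$.

Enlarge the finite family so that all its arcs in $C_s$ have small diameter. For $s'>s$ close to $s$, each arc at radius $s'$ lies within distance $s'-s$ of the corresponding arc at radius $s$. By Lemma 4.3, all the lengths $X(s+)$ are then small. An arc that is a single point at radius $s$ has $X(s+)=0$.

By Lemma 4.4, at most two of the remaining arcs jump at $s$, and if two do, they touch. Each satisfies $\Delta X(s)\ge-X(s+)$. Letting the mesh tend to $0$ shows that every original arc has $\Delta X(s)\ge0$. The jumps add up to $\Delta L(s)$, so no arc jumps unless $L$ does.

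Now condition on $\mathcal C$, and let $s$ be one of the countably many jump radii of $L$. For the consecutive arcs of a finite family, put $\pi_i=\Delta X^i(s)/\Delta L(s)$. With $\theta=\Delta L(s)/L(s-)$, we have
$$R^i(s-)=(1-\theta)R^i(s+)+\theta\pi_i .$$
So (M) gives
$$\mathbf E[\pi_i\mid\mathcal H_{s+}]=R^i(s+).\tag{4.2}$$

Suppose that the original family has $n$ arcs. Refine it by adding the first $N$ indices of the class. By (4.2), the subarcs with $R^i(s+)=0$ do not jump, and we discard them. None of the others is a point, so two of them can jump together only if they are consecutive.

If two original arcs share the jump, it is thus carried entirely by subarcs that come first or last in an original arc. There are at most $2n$ such subarcs. By (4.2), the probability of sharing is at most $2n\,\mathbf E[\max_iR^i(s+)]$. This tends to $0$ as $N\to\infty$, by Lemma 4.3 as above. ∎

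### 4.5 The continuous part

**Lemma 4.6.** *All the martingales $M^{jk}$ are constant.*

*Proof.* Condition on $\mathcal C$. Regard $v_{jk}=d\langle M^{jk}\rangle$ as a measure on the set of radii.

*Step 1: each geodesic has a clock.* We have $dM^{jk}+dM^{kl}=dM^{jl}$. For four distinct geodesics in one class, Lemma 4.4 and polarization give
$$v_{jk}+v_{lm}=v_{jl}+v_{km}=v_{jm}+v_{kl}.$$
It follows that
$$a_j=\tfrac12(v_{jk}+v_{jl}-v_{kl})$$
does not depend on $k$ and $l$, wherever the three geodesics are distinct and in one class. Such $k$ and $l$ exist near every radius below $d(x_0,x_j)$. So $a_j$ is a well defined, adapted, locally finite signed measure without atoms. Moreover, $v_{jk}=a_j+a_k$ wherever $\eta_j\ne\eta_k$.

*Step 2: the clocks agree.* Let $I$ be a dyadic interval with upper endpoint $r$, and suppose that $j\sim_rk\sim_r1$.

To compute $a_j(I)$, we may take the auxiliary geodesics from sample points in $\Gamma_r$. Brackets are limits in probability of functionals of the paths. So $a_j(I)$ is a function of the inner piece and the point $\eta_j(r)$, and this function does not depend on $j$. By Lemma 4.2, $a_j(I)$ and $a_k(I)$ have the same conditional law given $\mathcal H_r$.

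Let $\varphi$ be truncation at $\pm1$, and cut $I$ into small dyadic intervals $I'$. Applying the last paragraph to each $I'$ shows that the variables $\varphi(a_j(I'))-\varphi(a_k(I'))$ are bounded martingale differences.

The sum of their squares tends to $0$ with the mesh, since the clocks have finite variation and no atoms. Hence their sum tends to $0$ in probability. For a fine enough partition, that sum is $a_j(I)-a_k(I)$. So all geodesics in the class of $1$ share one clock $a$, and
$$v_{jk}=2a\quad\text{wherever }\eta_j\ne\eta_k .$$
In particular, $a\ge0$.

*Step 3: the clock vanishes.* Fix $r<D$ and finitely many indices in the class of $1$ at radius $r$. The relative lengths of their consecutive arcs satisfy $\sum_i(R^i)^2\le1$. So the expected total bracket of these martingales is at most $1$.

Let $N_s$ be the number of distinct geodesics of this family at radius $s<r$. Then
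$$\mathbf E\Big[\int_0^r2(N_s-1)\,a(ds)\Big]\le1.\tag{4.3}$$
By monotone convergence, (4.3) also holds when the family is the whole class at radius $r$.

For that family, the points $\eta_j(r)$ are dense in $C_r$. If $N_s$ is finite, then $N_s$ closed balls of radius $r-s$ cover $C_r$. Since $C_r$ is connected,
$$N_s\ge\frac{\operatorname{diam}C_r}{2(r-s)}.$$

Integrate (4.3) over $r\in(0,D)$ to get
$$\mathbf E\Big[\int_0^Da(ds)\int_s^D\Big(\frac{\operatorname{diam}C_r}{r-s}-2\Big)^{+}dr\Big]\le D .$$
The inner integral is infinite for every $s\in(0,D)$, because $\operatorname{diam}C_r$ is locally bounded below. Therefore $a=0$.

Thus $M^{jk}$ is constant until the two geodesics merge. After they merge, $R^{jk}$ itself is constant. ∎

*Proof of Proposition 4.1.* Combine Lemmas 4.2, 4.5 and 4.6. ∎

## 5 Identification with the Brownian map

### 5.1 The law of the boundary lengths

**Proposition 5.1.** *The cactus and the array $(X^{jk}(r))$, for $j,k\ge1$ and dyadic $r$, have the same joint law for the LQG sphere and for the Brownian map.*

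*Proof.* By (C), Lemma 2.1 and Proposition 4.1, it suffices to show that (M) and (J) determine the conditional law of the array given $\mathcal C$. Condition on $\mathcal C$.

*Step 1: a single jump.* Suppose that classes $A$ and $B$ join as the radius decreases through $s$. We claim that their circles are cut open at two points and concatenated. We claim also that, given $\mathcal H_{s+}$, these two points are independent and uniform.

For a finite family in $A$, property (J) and the computation (4.2) show that the jump is
$$R\longmapsto(1-\theta_s)R+\theta_se_i\quad\text{with conditional probability }R^i.\tag{5.1}$$
Here $R=R(s+)$ is the vector of relative arc lengths, $e_i$ is a coordinate vector, and $\theta_s=\Delta L^A(s)/L^A(s-)$.

Such a jump increases the mean of $\sum_i(R^i)^2$ by at most $\theta_s^2$. The numbers $\theta_u^2$ along a class are locally summable. At each fixed radius $r>s$, the geodesics are dense and $\nu_r$ has no atoms. Letting $r\downarrow s$, we see that the first $N$ indices of $A$ give a partition at $s+$ whose longest arc tends to $0$ as $N\to\infty$. The same holds for $B$. Let $\epsilon$ be the length of the longest arc in the two partitions.

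The geodesics from each class avoid the domain of the other at radius $s$, and both domains are connected. By the Jordan curve theorem, $A$ and $B$ occupy complementary intervals of the cyclic order.

Let $I$ be the $A$-arc containing $B$, and let $J$ be the $B$-arc containing $A$. At radius $s-$ they cover the circle, whose length is given by (2.1). For small $\epsilon$, this forces $I$ and $J$ to be the arcs that jump. Their overlap then has length at most $2\epsilon$. Letting $N\to\infty$ shows that the circles are concatenated.

The index of the jumping $B$-arc is $\mathcal G^j_r$-measurable for $j\in A$ and $r>s$ close to $s$. So by (M), the probabilities in (5.1) are unchanged if we also condition on that index. This proves the claim.

*Step 2: between the joining radii.* Fix a finite set $F$ of indices. Its partition into classes changes at finitely many radii. At each of them, either a new index enters as a singleton, or two classes join as in Step 1.

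Between these radii, let $R$ list the relative lengths of the consecutive arcs of $F$ on all its circles. By (J), it is a purely discontinuous martingale. Its jumps occur at deterministic radii $s$, with the kernels $P_s$ given by (5.1).

For a polynomial $f$ and continuity radii $r<r'$ in such an interval, Itô's formula gives
$$\mathbf E[f(R(r))]=\mathbf E[f(R(r'))]+\sum_{r<s<r'}\mathbf E\big[(P_sf-f)(R(s+))\big].\tag{5.2}$$

The relative lengths on each circle sum to $1$. Hence $P_s$ preserves the finite dimensional space of polynomials of degree at most $m$. On that space, $\|P_s-\mathrm{Id}\|=O(\theta_s^2)$, because the jump has mean zero.

By Gronwall's inequality, (5.2) determines the moments of $R$ from their initial values. Since $R$ is bounded, it determines the law of $R(r)$. The same holds conditionally on the past at any radius. Together with Step 1, this determines all finite dimensional distributions of the array. ∎

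### 5.2 Proof of Theorem 1.2

Condition on the total area. By Proposition 5.1, for almost every value of the area we can couple the two spaces so that their cacti and arrays agree. We mark Brownian objects with a star.

Fix a dyadic $r$ and a class at radius $r$. The correspondence $\eta^*_k(r)\mapsto\eta_k(r)$ preserves boundary lengths between dense subsets of two circles. Both boundary measures have full support and no atoms. So the correspondence extends to a homeomorphism
$$f^j_r\colon C^{*j}_r\to C^j_r .$$

In particular, $\eta_j$ and $\eta_k$ merge at the same radius as $\eta^*_j$ and $\eta^*_k$. Thus $d(x_j,x_k)\le d^\circ(t_j,t_k)$. The map $t_j\mapsto x_j$ therefore extends to a continuous map $\rho$ satisfying
$$d(\rho(s),\rho(t))\le d^\circ(s,t).\tag{5.3}$$

We next show that $\rho(s)=\rho(t)$ whenever $s$ and $t$ are identified in the tree coded by $e$. We begin with an observation: for dyadic $r$,
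$$\rho(u)=f^j_r(\mathbf p(u))\quad\text{if }\mathbf p(u)\in C^{*j}_r\text{ and }u\in\overline{\mathbf p^{-1}(U^{*j}_r)}.\tag{5.4}$$
To prove it, take sample times $t_k\to u$ with $k\sim_rj$. The heights of $x_k^*$ tend to $r$, so $\eta^*_k(r)\to\mathbf p(u)$. Hence $\eta_k(r)\to f^j_r(\mathbf p(u))$. The heights of $x_k$ also tend to $r$, so $x_k$ has the same limit. This proves (5.4).

Now let $s<t$ be identified in the tree. The local minima of $e$ have distinct values. After splitting $[s,t]$ once if necessary, we may therefore assume that $e>e_s$ on $(s,t)$.

Fix a rational $u\in(s,t)$. For $e_s<b<e_u$, let $(s_b,t_b)$ be the component of $\{e>b\}$ containing $u$. The pair $(s_b,t_b)$ is right continuous in $b$ and tends to $(s,t)$ as $b\downarrow e_s$.

The points $\xi(b)=\mathbf p(s_b)=\mathbf p(t_b)$ trace part of the ancestral line of $u$. Their heights form a Brownian path, which is nowhere monotone. So, arbitrarily close to $e_s$, there are $b<b'$ and a dyadic $r$ such that $\xi(b)$ has height $r$ and $\xi$ has greater height on $(b,b']$.

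Then $\xi((b,b'])$ lies in a single domain $U^{*j}_r$. By right continuity, (5.4) applies to both $s_b$ and $t_b$. Hence $\rho(s_b)=\rho(t_b)$. Letting $b\downarrow e_s$ gives $\rho(s)=\rho(t)$.

By (5.3) and the maximality in the definition of $d^*$, we conclude that
$$d(x_j,x_k)\le d^*(x^*_j,x^*_k)\qquad\text{for all }j,k\ge1 .$$
Let $j\neq k$. By exchangeability, the left side has the law of $d(x_0,x_1)$ and the right side has the law of $d^*(x^*_0,x^*_1)$. These two variables are equal, because the cacti agree. Two ordered random variables with the same law are a.s. equal.

So $x^*_j\mapsto x_j$ is an isometry between dense subsets of compact spaces, and it extends to an isometry of the spaces. It preserves area, since the total areas agree and each normalized area measure is the limit of the empirical measures of its sample. Rescaling to unit area completes the proof. ∎

## 6 An open problem

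The proof uses the cactus, the uniform twist and the spatial independence of the GFF. We do not know whether the first of these suffices.

**Problem 6.1.** Consider a random geodesic sphere with a fully supported area measure. Suppose that its area, heights and classes, seen from i.i.d. uniform points, have the same joint law as in the Brownian map. Must it be the Brownian map?
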